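\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\topic}[1]{\par\medskip\noindent\refstepcounter{thm}\textbf{\thethm. #1.}\ }
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{f_{\bullet}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fact}{Fact}
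\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Obj}{Obj}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\hocolim}{hocolim}

\begin{document}

\title[Local-to-global cohomology of diagrams]
{Local-to-global cohomology of diagrams indexed by an arbitrary category}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 55N99; secondary: 18G40, 18N40, 55T05}
\keywords{Cohomology of diagrams, local cohomology, spectral sequences,
convergence, categories of factorizations}

\maketitle

\section{Introduction}\label{sint}

The obstructions to deforming, realizing or rectifying a diagram
$X\colon I\to\cC$ lie in cohomology groups of the diagram as a whole. Such
groups include the cohomology of a pair and Bredon cohomology. As a rule they
are much harder to compute than the cohomology of the objects $X_i$.

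Blanc, Johnson and Turner \cite{BJT} constructed three spectral sequences
which assemble these groups from data attached to the objects of $I$. All
three require $I$ to be directed, which rules out non-identity endomorphisms.
The third also requires $I$ to be countable and connected, with finite
$\Hom$-sets. Convergence is guaranteed when the filtration of $I$ is finite.

Here we treat every small category. We also determine exactly when the local
terms keep their simple form, and exactly when the spectral sequences converge
for all coefficients.

\topic{Coefficients and filtrations}\label{ssetup}
By \emph{coefficient data} on $I$ we mean a simplicial model category $\cC$, a
diagram $Z\in\cC^I$, and diagrams $X,Y\in\cC^I/Z$, with $Y$ an abelian group
object. We grade cohomologically, so that $H^{-n}(X/Z;Y)$ is the $n$-th
homotopy group of the derived mapping space $\map_Z(X,Y)$; see
\S\ref{sdiag}. The data are \emph{untwisted} if $Z$ is terminal. They are
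\emph{bounded} if the homotopy groups of all the spaces
$\map_{Z_j}(X_i,Y_j)$ vanish above some fixed degree, as happens when $Y$ is
an Eilenberg--Mac Lane object.

A \emph{degree function} is any function $\deg\colon\Obj I\to\lambda$, where
$\lambda$ is an ordinal. It need not be related to the morphisms in any way. An
\emph{ordering} of the objects is an injective degree function. Let $I_\alpha$
be the full subcategory on the objects of degree $<\alpha$. The \emph{local
cohomology} $\cH^*_\alpha(X/Z;Y)$ is the relative cohomology of the pair
$(I_{\alpha+1},I_\alpha)$. The \emph{stratum} $K_\alpha$ is the full
subcategory on those objects of degree $\alpha$ which are not retracts of
objects of $I_\alpha$.

Two complexes are attached to a map $f\colon c\to c'$ in $K_\alpha$
(Definition \ref{dlocal}). The first, $S(f)$, is the augmented chain complex,
shifted by one, of the category $\Fact_{I_\alpha}(f)$ of factorizations of $f$
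through $I_\alpha$. The second, $\Lambda(f)$, computes the cohomology of the
pair $(X_c,L_cX)$ with coefficients in the fiber of $Y_{c'}\to M_{c'}Y$. Here
$L_c$ and $M_{c'}$ are the homotopy latching and matching objects relative to
$I_\alpha$.

\topic{The main results}
Let $I$ be any small category, with any degree function.

\begin{thma}
For any coefficient data the following hold.
\begin{enumerate}
\item[(a)] $H^*(X/Z;Y)$ is the cohomology of a complex with a complete
filtration, indexed by $\lambda$, whose $\alpha$-th quotient is
$\cH^*_\alpha(X/Z;Y)$ with zero differential. For $\lambda=\omega$ this gives
a conditionally convergent spectral sequence
\[
E_1^{s,t}=\cH^{s+t}_s(X/Z;Y)\ \Longrightarrow\ H^{s+t}(X/Z;Y).
\]
\item[(b)] For each $\alpha$ there is a spectral sequence with
\[
E_1^{p,q}=\prod_{[\fd]}H^q\Bigl(\Aut(\fd);\,
\Hom\bigl(S(f_1)\otimes\dots\otimes S(f_p),\,\Lambda(f_p\cdots f_1)\bigr)\Bigr)
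\]
abutting to $\cH^{p+q}_\alpha(X/Z;Y)$. The product runs over isomorphism
classes of chains of $p$ composable non-invertible maps in $K_\alpha$. It
converges conditionally, and strongly if the data are bounded.
\end{enumerate}
\end{thma}

See Theorems \ref{tcomplex} and \ref{tlayer}. For a directed category,
filtered as in \cite{BJT}, only the column $p=0$ of (b) is present, and we
recover the local terms found there (\S\ref{scompar}). The next result says
precisely when this column suffices. A category is \emph{acyclic} if it has
the integral homology of a point.

\begin{thmb}
The edge homomorphism
\[
\cH^*_\alpha(X/Z;Y)\longrightarrow
\prod_{[c]}H^*\bigl(\Aut(c);\Lambda(\id_c)\bigr),
\]
where $[c]$ runs over the isomorphism classes of objects of $K_\alpha$, is an
isomorphism for all coefficient data if and only if $\Fact_{I_\alpha}(f)$ is
acyclic for every non-invertible map $f$ in $K_\alpha$.
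\end{thmb}

See Theorem \ref{tedge}. The condition holds for every ordering of the objects
if and only if $I$ is an \emph{EI-category}, that is, all its endomorphisms are
invertible.

Part (a) of Theorem A has no $\lim^1$ error term. The associated spectral
sequence, however, may fail to converge. A \emph{ray} in a category is an
infinite sequence of distinct objects in which consecutive terms are joined by
a morphism, in either direction.

\begin{thmc}
In {\rm(a)} and {\rm(b)} let $\lambda=\omega$, and consider the spectral
sequence of Theorem {\rm A(a)}.
\begin{enumerate}
\item[(a)] It converges strongly for all coefficient data if and only if, for
each connected component $P$ of $I$, there is an $s$ such that every object of
$P$ is a retract of an object of $I_s$.
\item[(b)] It converges strongly for all bounded untwisted data if and only if
the identity of the linear category $\ZZ I$ is a locally finite sum
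$\sum_s z^s$ of central elements, where $z^s$ lies in the ideal generated by
the objects of $I_s$.
\item[(c)] There is an ordering of the objects of $I$, possibly transfinite,
which gives convergence for all coefficient data if and only if $I$ has a full
subcategory $I'$ without rays such that every object of $I$ is a retract of an
object of $I'$.
\end{enumerate}
\end{thmc}

For general $\lambda$, the criteria (a) and (b) are to be imposed at each limit
ordinal; see Definition \ref{dconv} and Theorems \ref{tconv} and \ref{tray}.

\begin{remark}
For a connected directed category whose objects are enumerated by integers,
Theorem C shows that convergence for all coefficients forces $I$ to be finite.
Thus the finiteness assumption for convergence in \cite{BJT} cannot simply be
dropped, and Theorem A(a) is what replaces it. Boundedness in Theorem C(b) is
unnecessary when each $I_s$ has finitely many objects (Remark \ref{rfinite}).
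We do not know whether it is necessary in general.
\end{remark}

\topic{Related work}
Blanc and Sen \cite{BS} extended the method of \cite{BJT} to the orbit category
of a finite group. The product over chains in Theorem A(b) is modelled on the
$p$-chain spectral sequence of Davis and L\"uck \cite{DL}. Robinson's spectral
sequence \cite{Ro} applies to diagrams of algebras over any small category, but
its $E_2$-term is the Baues--Wirsching cohomology \cite{BW} of the whole of
$I$. We work with the same cochains, filtered differently.

Categories of factorizations through objects of lower degree appear in
Shulman's analysis of Reedy categories \cite{Sh}, and in the work of Haine,
Ramzi and Steinebrunner \cite{HRS} on functors out of Reedy
$\infty$-categories. For diagrams of modules it is well known that restriction
to a full subcategory is controlled by a derived quotient category \cite{Dr}.
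Theorem A(b) may be viewed as an explicit bar construction on this quotient,
valid for twisted coefficients in any $\cC$. The condition of Theorem B is a
counterpart of the stratifying ideals of \cite{CPS}.

The complex in Theorem A(a) is an integral and transfinite version of a
connection matrix \cite{Fr,HMS}. The proof of Theorem C borrows three ideas: the
universal phantom map \cite{GM}, the ghost lemma (see \cite{Ch}), and Schmidt's
recursive description of graphs without rays \cite{Sc}. We know of no earlier
form of the criteria in Theorem C.

\topic{Organization}
Section \ref{scoch} expresses the cohomology of a diagram in terms of
categories of factorizations. In Section \ref{stower} we set up the restriction
tower and prove Theorem A(a). Its layers are identified in Section
\ref{slayer}, which contains the proofs of Theorems A(b) and B. Section
\ref{sconv} treats convergence.

\section{Cochains on a diagram}\label{scoch}

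All complexes are complexes of abelian groups, and all total complexes are
formed using products.

\begin{defn}
A \emph{tower} is an inverse system of complexes
$(A_\alpha)_{\alpha\le\lambda}$ such that $A_0=0$, each map
$A_{\alpha+1}\to A_\alpha$ is onto, and $A_\alpha=\lim_{\beta<\alpha}A_\beta$
at limit ordinals. The kernels of the maps $A_{\alpha+1}\to A_\alpha$ are its
\emph{layers}. We also speak of a \emph{complete filtration} of $A_\lambda$,
with the layers as its quotients.
\end{defn}

\begin{lemma}\label{ltower}
A tower with acyclic layers is acyclic at every stage. Hence a map of towers
which is a quasi-isomorphism on layers is a quasi-isomorphism at every stage.
\end{lemma}

\begin{proof}
Let $x$ be a cocycle in $A_\alpha$, with images $x_\beta\in A_\beta$. We choose
compatible $y_\beta$ with $dy_\beta=x_\beta$. Given $y_\beta$, lift it to
$y\in A_{\beta+1}$. Then $x_{\beta+1}-dy$ is a cocycle in the layer, so it
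equals $dw$ for some $w$ in the layer; put $y_{\beta+1}=y+w$. At limit ordinals
pass to the limit. For the second statement use mapping cones.
\end{proof}

\topic{Natural systems}
Let $\Tw(I)$ be the category whose objects are the morphisms of $I$, with an
arrow $(u,v)\colon f\to vfu$ whenever this composite is defined. A
\emph{natural system} is a functor $T$ from $\Tw(I)$ to cochain complexes
(cf.\ \cite{BW}). We write $v_*u^*$ for $T(u,v)$. We call $T$ \emph{untwisted}
if it is pulled back from a complex of \emph{bimodules}, that is, of functors
on $I^{\op}\times I$. We call it \emph{bounded} if, for some $m$, we have
$H^kT(f)=0$ for all $f$ and all $k<m$.

A \emph{string} is a simplex
$\sigma=(i_0\xrightarrow{f_1}\cdots\xrightarrow{f_p}i_p)$ of the nerve $NI$,
possibly degenerate. Its composite is denoted by $\bar\sigma$. For a simplicial
subset $\Sigma\subseteq NI$ put
\[
C^n(\Sigma;T)=\prod_{\sigma\in\Sigma}T(\bar\sigma)^{\,n-\dim\sigma},
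\]
with differential
\begin{multline*}
(d\varphi)(\sigma)=(-1)^pd_T\varphi(\sigma)+f_1^*\varphi(d_0\sigma)\\
+\sum_{0<k<p}(-1)^k\varphi(d_k\sigma)+(-1)^p(f_p)_*\varphi(d_p\sigma).
\end{multline*}
(For $p=0$ only the first term occurs.) If $\Sigma'\subseteq\Sigma$, then
$C(\Sigma,\Sigma';T)$ is the kernel of the surjection
$C(\Sigma;T)\to C(\Sigma';T)$. Cohomology is denoted by $H^*$, and we write $J$
in place of $NJ$ for a subcategory $J$.

Filtering by $\dim\sigma$ and applying Lemma \ref{ltower}, we see that
$C(\Sigma;-)$ preserves objectwise quasi-isomorphisms. So a bounded $T$ may be
replaced by a truncation which is zero in degrees $<m$.

\topic{The cohomology of a diagram}\label{sdiag}
In coefficient data we always take each $X_i$ to be cofibrant and each
$Y_j\to Z_j$ to be a fibration. For $f\colon i\to j$, regard $X_i$ as an object
over $Z_j$ by means of $Z(f)$. Let $T_{X,Y}(f)$ be the normalized chain complex
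of the simplicial abelian group $\map_{Z_j}(X_i,Y_j)$, placed in degrees
$\le0$. This is a natural system, which is bounded or untwisted if the data
are. We set
\[
H^*(X/Z;Y)=H^*(I;T_{X,Y}).
\]

This agrees with the groups of \cite{BJT}, for the following standard reason
(cf.\ \cite{DK,Ro}). The realization $\tilde X$ of the simplicial diagram
\[
[p]\longmapsto\coprod_{i_0\to\dots\to i_p}I(i_p,-)\cdot X_{i_0}
\]
is a projectively cofibrant replacement for $X$. By adjunction,
$\map_Z(\tilde X,Y)$ is the totalization of the cosimplicial simplicial abelian
group $[p]\mapsto\prod\map_{Z_{i_p}}(X_{i_0},Y_{i_p})$. The homotopy groups of
such a totalization are the homology groups of the product total complex in
non-negative degrees \cite[\S2]{Bou}. Thus
\[
H^{-n}(X/Z;Y)=\pi_n\map_Z(\tilde X,Y)\qquad(n\ge0).
\]
Taking $Y=K(M,m)$ gives the Andr\'e--Quillen cohomology with coefficients in
$M$ in degrees $\le m$, shifted by $m$.

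From now on we work with natural systems. The next lemma shows that
counterexamples among natural systems give counterexamples among diagrams.

\begin{lemma}\label{lrealize}
Every natural system $T$ concentrated in degrees $\le0$ is isomorphic to
$T_{X,Y}$ for some coefficient data. If $T$ is untwisted, the data may be taken
to be untwisted.
\end{lemma}

\begin{proof}
Let $\cC$ be the category of simplicial presheaves on $I$, with the projective
model structure, and let $\Gamma$ be the Dold--Kan functor. Put
$X_j=Z_j=I(-,j)$ and $Y_j(a)=\coprod_{f\colon a\to j}\Gamma T(f)$. By Yoneda's
lemma, the mapping space associated to $f\colon i\to j$ is $\Gamma T(f)$. In
the untwisted case take the same $X$, a terminal $Z$, and
$Y_j(a)=\Gamma T(a,j)$.
\end{proof}

\topic{Categories of factorizations}
For $h\colon a\to b$, let $\Fact(h)$ be the category of factorizations
$a\to x\to b$ of $h$. It projects to $I$ by taking $x$. It has the initial
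object $(\id_a,h)$ and the terminal object $(h,\id_b)$. For a full subcategory
$J$, let $\Fact_J(h)$ be the full subcategory of factorizations with $x\in J$.

For $\Sigma\subseteq NI$, let $\Sigma(h)$ be the preimage of $\Sigma$ in the
nerve of $\Fact(h)$, and let $W_\Sigma(h)$ be its unnormalized chain complex. A
simplex of $\Sigma(h)$ is a string $\sigma\in\Sigma$ together with an arrow
$\bar\sigma\to h$ in $\Tw(I)$. So $W_\Sigma$ is a complex of free functors on
$\Tw(I)$, and
\[
C(\Sigma;T)=\Hom(W_\Sigma,T).
\]
For untwisted $T$ we may instead use the complex of free bimodules
$W^\flat_\Sigma(a,b)=\bigoplus_{h\colon a\to b}W_\Sigma(h)$.

\begin{lemma}\label{ltest}
For $\Sigma'\subseteq\Sigma\subseteq NI$ the following are equivalent:
\begin{enumerate}
\item[(a)] $\Sigma'(h)\to\Sigma(h)$ is a homology isomorphism for every $h$;
\item[(b)] $H^*(\Sigma,\Sigma';T)=0$ for every natural system $T$;
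\item[(c)] $H^*(\Sigma,\Sigma';T_{X,Y})=0$ for all diagrams $X,Y$ of simplicial
abelian groups, with $Z=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Under (a), $W_\Sigma/W_{\Sigma'}$ is an acyclic non-negative chain complex of
projectives. It is therefore contractible, which gives (b). Clearly (b) implies
(c). Finally, take $X=\ZZ I(a,-)$ and $Y=K(\Hom(\ZZ I(-,b),\QQ/\ZZ),k)$. Then
\[
H^0(\Sigma,\Sigma';T_{X,Y})=
\Hom\Bigl(\bigoplus_{h\colon a\to b}H_k(\Sigma(h),\Sigma'(h)),\,\QQ/\ZZ\Bigr),
\]
so (c) implies (a).
\end{proof}

\begin{lemma}\label{lretract}
Let $J\subseteq I$ be full. If the source or the target of $h$ is a retract of
an object of $J$, then $(W_I/W_J)(h)$ is acyclic. In particular, if every
object of $I$ is such a retract, then $H^*(I;T)\cong H^*(J;T)$ for all $T$.
\end{lemma}

\begin{proof}
If the source or target lies in $J$, then $\Fact_J(h)$ has an initial or a
terminal object. So it is contractible, as is $\Fact(h)$. If the source or
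target is a retract of an object of $J$, then $h$ is a retract in $\Tw(I)$ of a
map of the previous kind. The last statement follows from Lemma \ref{ltest}.
\end{proof}

\section{The restriction tower}\label{stower}

Fix a degree function with values in $\lambda$ and a natural system $T$. A
string has finitely many vertices, so the complexes $C_\alpha=C(I_\alpha;T)$
form a tower, with $C_\lambda=C(I;T)$. We call it the \emph{restriction tower}.
The cohomology of its layers is the local cohomology
\[
\cH^*_\alpha=H^*(I_{\alpha+1},I_\alpha;T).
\]
For $\lambda=\omega$ its spectral sequence has $E_1^{s,t}=\cH_s^{s+t}$, and
converges conditionally to $H^*(I;T)$ in the sense of \cite{Bo}. For any
$\lambda$, the layers can be replaced by their cohomology.

\begin{thm}\label{tcomplex}
There are maps of towers $C_\alpha\to D_\alpha\leftarrow G_\alpha$ which are
quasi-isomorphisms at every stage, such that the $\alpha$-th layer of $G$ is
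$\cH^*_\alpha$ with zero differential. In particular
$H^*(I;T)\cong H^*(G_\lambda)$.
\end{thm}

\begin{proof}
We construct towers $G_\alpha\subseteq D_\alpha$ and maps
$\phi_\alpha\colon C_\alpha\to D_\alpha$ by induction, so that both maps are
quasi-isomorphisms on layers. At limit ordinals we take limits. Lemma
\ref{ltower} then shows that they are quasi-isomorphisms at each stage.

For the step from $\alpha$ to $\alpha+1$, choose exact sequences
\[
0\to\cH^n_\alpha\to U^n\xrightarrow{\ \pi\ }V^n\to0
\]
with $U^n$ and $V^n$ divisible. Let $R$ be the complex with
$R^n=U^n\oplus V^{n-1}$ and $d(u,v)=(0,\pi u)$. It is a product of two-term
complexes of injectives, so $\Hom(-,R)$ preserves quasi-isomorphisms. Every
complex of abelian groups is isomorphic to its cohomology in the derived
category. Hence there is a quasi-isomorphism from the layer
$C(I_{\alpha+1},I_\alpha;T)$ to $R$.

Push $C_{\alpha+1}$ out along this map. The result $C'$ is an extension of
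$C_\alpha$ by $R$, and it splits in each degree. Thus $C'=C_\alpha\oplus R$
with $d(x,r)=(dx,\tau x+dr)$, where $\tau$ is a cocycle of degree $1$ in
$\Hom(C_\alpha,R)$. Since $\phi_\alpha$ is a quasi-isomorphism, there are a
cocycle $\tau'$ of degree $1$ in $\Hom(D_\alpha,R)$ and a map
$\eta\colon C_\alpha\to R$ of degree $0$ with
$\tau'\phi_\alpha-\tau=\eta d-d\eta$. Put
\[
D_{\alpha+1}=D_\alpha\oplus R,\qquad d(y,r)=(dy,\tau'y+dr).
\]
Then $(x,r)\mapsto(\phi_\alpha x,r+\eta x)$ is a chain map
$C'\to D_{\alpha+1}$. Composing it with $C_{\alpha+1}\to C'$ defines
$\phi_{\alpha+1}$.

Let $G_{\alpha+1}$ consist of the elements $y\in D_{\alpha+1}$ lying over
$G_\alpha$ such that both $y$ and $dy$ have zero $V$-component. This is a
subcomplex. Its elements are the triples $(g,u,0)$ with $g\in G_\alpha$ and
$\pi u=-\tau'_Vg$, where $\tau'_V$ is the $V$-component of $\tau'$. Since $\pi$
is onto, so is $G_{\alpha+1}\to G_\alpha$. The kernel is
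$\ker\pi=\cH^*_\alpha$ with zero differential, and its inclusion in $R$ is a
quasi-isomorphism.
\end{proof}

This proves Theorem A(a).

\begin{cor}
The group $H^n(I;T)$ is a subquotient of a complete iterated extension of the
groups $\cH^n_\alpha$. It is zero if all of these vanish. It is the whole
extension if $\cH^{n-1}_\alpha=\cH^{n+1}_\alpha=0$ for all $\alpha$.\qed
\end{cor}

\begin{example}
Let $I=(\cdots\to2\to1\to0)$, with degrees as labelled. Let $T(i\to j)$ be the
$j$-th term of the sequence $\cdots\xrightarrow{p}\ZZ\xrightarrow{p}\ZZ$, for a
prime $p$. Then $\cH^0_0=\ZZ$ and $\cH^1_s=\ZZ/p$ for $s\ge1$, and all other
local groups vanish. We may take $G_s=(\ZZ\to\ZZ/p^{s-1})$ for $s\ge1$, so that
$G_\omega=(\ZZ\to\ZZ_p)$ and $H^1(I;T)=\ZZ_p/\ZZ$. The spectral sequence has
$E_\infty=0$, and misses this group entirely.
\end{example}

\begin{remark}
The filtration must be well ordered. Filter the poset $0<1<2<\cdots$ by its
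final segments $\{n,n+1,\dots\}$, and take constant coefficients $\ZZ$. All the
successive relative groups vanish, although $H^0=\ZZ$.
\end{remark}

\section{Identifying the layers}\label{slayer}

By Lemma \ref{lretract}, the groups $\cH^*_\alpha$ do not change if we discard
the objects of degree $\alpha$ which are retracts of objects of $I_\alpha$. So
in this section $J\subseteq I$ is a full subcategory, $K$ is the full
subcategory on the remaining objects, and \emph{no object of $K$ is a retract
of an object of $J$}. The case we need is $J=I_\alpha$ and $K=K_\alpha$.

\begin{defn}\label{dlocal}
Let $f\colon c\to c'$ be a map in $K$.

(a) The chain complex $S(f)$ is freely generated in degree $n\ge0$ by the
strings with $n$ vertices in $\Fact_J(f)$, including the empty string. Its
differential is the alternating sum of the deletions of vertices. Thus
$H_nS(f)=\tilde H_{n-1}(\Fact_J(f))$, where $\tilde H_{-1}(\emptyset)=\ZZ$.

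(b) The cochain complex $\Lambda(f)$ is the product of the complexes
$T(\bar\sigma)$, shifted up by $a+b$, over all strings
\[
\sigma=(j_1\to\dots\to j_a\to c\xrightarrow{\ f\ }c'\to j'_1\to\dots\to j'_b)
\qquad(a,b\ge0)
\]
with all $j_k$ and $j'_k$ in $J$. Its differential combines $d_T$ with the
alternating sum of the deletions of the vertices $j_k$ and $j'_k$.

(c) A \emph{$p$-chain} is a string
$\fd=(c_0\xrightarrow{f_1}\cdots\xrightarrow{f_p}c_p)$ of non-invertible maps
in $K$. Isomorphisms of $p$-chains are natural isomorphisms of diagrams. Put
\[
N(\fd)=\Hom\bigl(S(f_1)\otimes\dots\otimes S(f_p),\,
\Lambda(f_p\cdots f_1)\bigr).
\]
For $p=0$ this means $\Lambda(\id_{c_0})$. By transport of structure, $N$ is a
functor on the groupoid of $p$-chains.
\end{defn}

\begin{remark}\label{rlambda}
Separating the cases $a=0$, $a>0$ and $b=0$, $b>0$ exhibits $\Lambda(f)$ as the
total homotopy fiber of the square
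\[
\begin{array}{ccc}
T(f)&\longrightarrow&\holim_uT(fu)\\
\downarrow&&\downarrow\\
\holim_vT(vf)&\longrightarrow&\holim_{u,v}T(vfu),
\end{array}
\]
where $u$ ranges over $(J/c)^{\op}$ and $v$ over $c'/J$. For $T=T_{X,Y}$ put
\[
L_cX=\hocolim_{j\to c}X_j,\qquad
M_{c'}Y=\holim_{c'\to j}\ Z_{c'}\times_{Z_j}Y_j\qquad(j\in J),
\]
formed over $Z_c$ and $Z_{c'}$ respectively. In degrees $\le0$, the four
corners compute the homotopy groups of the spaces of maps over $Z_{c'}$ from
$X_c$ or $L_cX$ to $Y_{c'}$ or $M_{c'}Y$. This is the description of
$\Lambda(f)$ given in \S\ref{ssetup}.
\end{remark}

\begin{thm}\label{tlayer}
For any natural system $T$, the complex $C(I,J;T)$ has a natural complete
filtration, indexed by $p\ge0$, whose spectral sequence has
\[
E_1^{p,q}=\prod_{[\fd]}H^q(\Aut(\fd);N(\fd)).
\]
The product is over isomorphism classes of $p$-chains, and the factors are
group hypercohomology groups. If $T$ is bounded, the spectral sequence
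converges strongly to $H^{p+q}(I,J;T)$.
\end{thm}

\begin{proof}
If a string $\sigma$ is not in $NJ$, let $\sigma_K$ be the string obtained by
deleting all its vertices in $J$. Let $\nu(\sigma)$ be the number of
non-invertible arrows in $\sigma_K$. Deleting or repeating a vertex cannot
increase $\nu$, so we have simplicial subsets
\[
\Theta_{-1}=NJ,\qquad\Theta_p=NJ\cup\{\sigma:\nu(\sigma)\le p\},
\]
whose union is $NI$. They give a complete filtration of $C(I,J;T)$ by the
subcomplexes $F^p=C(NI,\Theta_{p-1};T)$, with quotients
$C(\Theta_p,\Theta_{p-1};T)$. A string outside $\Theta_{p-1}$ has dimension at
least $p$. So if $T$ is zero in degrees $<m$, then $F^p$ is zero in degrees
$<p+m$. This gives strong convergence.

It remains to identify the quotients. Let $\cG$ be the groupoid of isomorphisms
in $K$. If an arrow of $\sigma_K$ is invertible, then no vertex of $\sigma$ in
$J$ lies between its ends, since its source would be a retract of that vertex.
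Therefore a string with $\nu(\sigma)=p$ is described uniquely by:
\begin{enumerate}
\item non-empty strings $\beta_0,\dots,\beta_p$ in $\cG$, which we call
\emph{blocks}, of dimensions $r_0,\dots,r_p$;
\item for $1\le k\le p$, a non-invertible map from the last vertex of
$\beta_{k-1}$ to the first vertex of $\beta_k$;
\item for each map in (2), a string with $n_k\ge0$ vertices in its category of
factorizations through $J$;
\item a string of $a\ge0$ objects of $J$ preceding $\beta_0$, and a string of
$b\ge0$ objects of $J$ following $\beta_p$.
\end{enumerate}
Its dimension is $p+\sum r_k+\sum n_k+a+b$. Deleting the only vertex of a
block with $r_k=0$ gives a string in $\Theta_{p-1}$. Every other deletion
preserves $\nu$.

For $(c_0,\dots,c_p)\in\cG^{p+1}$, let $M(c_0,\dots,c_p)$ be the product of the
complexes $N(\fd)$ over all $p$-chains with these vertices. This is a functor
on $\cG^{p+1}$. Given $\sigma$ as above, let $c_k$ be the last vertex of
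$\beta_k$, and delete the other vertices of each block. The data (2)--(4) then
become a $p$-chain $\fd$ on $c_0,\dots,c_p$, a basis element of
$S(f_1)\otimes\dots\otimes S(f_p)$, and an index for a factor of
$\Lambda(f_p\cdots f_1)$. For fixed blocks this correspondence is bijective,
because the arrows in the blocks are invertible. The factor in question is
$T(\bar\sigma)$ if $a>0$. If $a=0$, we identify it with $T(\bar\sigma)$ by the
isomorphism $\bar\beta_0^*$.

Thus a cochain in $C(\Theta_p,\Theta_{p-1};T)$ assigns to each tuple of blocks
an element of $M(c_0,\dots,c_p)$. In these terms its differential has three
parts.
\begin{itemize}
\item The deletions of vertices in $J$, together with $d_T$, give the
differential of $M$.
\item Deleting a vertex of $\beta_k$ other than the last applies that face to
$\beta_k$ and leaves the remaining data unchanged.
\item If $r_k>0$, deleting the last vertex of $\beta_k$ applies the last face
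to $\beta_k$, and acts on $M$ by the last arrow of $\beta_k$.
\end{itemize}
The signs are the Koszul signs obtained by giving each vertex degree $1$.
Hence, after a shift by $p$, our complex is
\[
\Hom_{\cG^{p+1}}(B\boxtimes\dots\boxtimes B,\,M),
\]
where $B$ is the bar resolution of the constant functor $\ZZ$ on $\cG$. The
external tensor product is a projective resolution of $\ZZ$ over $\cG^{p+1}$.
So $E_1^{p,q}=H^q(\cG^{p+1};M)$.

Finally, the groupoid of $p$-chains is a covering of $\cG^{p+1}$, and $M$ is
coinduced from $N$ along this covering. Shapiro's lemma identifies
$H^q(\cG^{p+1};M)$ with the stated product.
\end{proof}

This proves Theorem A(b). The edge homomorphism to the column $p=0$ is the
restriction map $H^*(NI,NJ;T)\to H^*(\Theta_0,NJ;T)$.

\begin{thm}\label{tedge}
The following are equivalent:
\begin{enumerate}
\item[(a)] $\Fact_J(f)$ is acyclic for every non-invertible map $f$ in $K$;
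\item[(b)] the edge homomorphism is an isomorphism for every $T$;
\item[(c)] it is an isomorphism for $T_{X,Y}$ whenever $X$ and $Y$ are diagrams
of simplicial abelian groups.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (a). For non-invertible $f$, the complex $S(f)$ is free and acyclic,
hence contractible. So $E_1^{p,*}=0$ for $p\ge1$. By Lemma \ref{ltower}, $F^1$
is acyclic, which is (b). Clearly (b) implies (c).

Assume (c). Then $H^*(NI,\Theta_0;T_{X,Y})=0$ for all such $X$ and $Y$. By
Lemma \ref{ltest}, $\Theta_0(h)$ has the homology of $\Fact(h)$, so it is
acyclic for every $h$.

Let $h$ be a non-invertible map in $K$. Let $O_0$ be the set of initial objects
of $\Fact(h)$, and $O_1$ the set of terminal objects. Each is an isomorphism
class lying over $K$, and they are disjoint because $h$ is not invertible. For
$\epsilon=0,1$, let $U_\epsilon$ be the nerve of the full subcategory on
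$\Fact_J(h)\cup O_\epsilon$. It is contractible and contained in $\Theta_0(h)$.

Let $V\subseteq\Theta_0(h)$ consist of the strings with no vertex in $O_0$. In
any string of $\Theta_0(h)$, all the vertices lying over $K$ are isomorphic in
$\Fact(h)$. Hence
\[
U_0\cup V=\Theta_0(h),\qquad U_0\cap V=N\Fact_J(h),\qquad U_1\subseteq V.
\]
Since $\Theta_0(h)$ and $U_0$ are acyclic, the Mayer--Vietoris sequence shows
that $\tilde H_n(\Fact_J(h))\to\tilde H_n(V)$ is an isomorphism for all
$n\ge-1$. This map factors through $\tilde H_n(U_1)=0$. So $\Fact_J(h)$ is
acyclic.
\end{proof}

The test diagrams in Lemma \ref{ltest} extend, by the same formulas, to any
category containing $I$ as a full subcategory. So Theorem \ref{tedge} implies
Theorem B.

\begin{cor}
The condition of Theorem B holds at every stage of every ordering of the
objects if and only if $I$ is an EI-category.
\end{cor}

\begin{proof}
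For an ordering, each stratum has at most one object, so the condition is
vacuous in an EI-category. Conversely, put a given object $c$ first. The empty
category is not acyclic, so every endomorphism of $c$ must be invertible.
\end{proof}

\begin{example}
The condition also holds for a generalized Reedy category \cite{BM}, with its
own degree function. Write $f=f^+f^-$ for the Reedy factorization. If $f$ is a
non-invertible map in $K_\alpha$, then $(f^-,f^+)$ lies in
$\Fact_{I_\alpha}(f)$. For each object $(u,v)$ of this category, unique lifting
gives natural maps
\[
(u,v)\longleftarrow(u^-,vu^+)\longrightarrow(f^-,f^+),
\]
so the category is contractible.
\end{example}

\begin{example}
In general, any homotopy type can occur. Let $J$ be a poset, and form $I$ by
adjoining a new least element $c$ and a new greatest element $c'$. For
$f\colon c\to c'$ we have $\Fact_J(f)=J$ and $\Lambda(f)=T(f)$. Thus
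$E_1^{1,q}=\tilde H^{q-1}(J;T(f))$. In particular, the conclusion of Theorem B
can hold when the category of factorizations is not contractible.
\end{example}

\section{Convergence}\label{sconv}

In this section we often omit $T$ from the notation.

\begin{defn}\label{dconv}
Let $\alpha\le\lambda$ be a limit ordinal. The restriction tower
\emph{converges at $\alpha$} if:
\begin{enumerate}
\item[(i)] $H^*(I_\alpha)\to\lim_{\beta<\alpha}H^*(I_\beta)$ is bijective;
\item[(ii)] for $\gamma<\alpha$, a class in $H^*(I_\gamma)$ which extends to
every $I_\beta$ with $\gamma\le\beta<\alpha$ also extends to $I_\alpha$.
\end{enumerate}
It \emph{converges} if it does so at every limit ordinal $\alpha\le\lambda$.
\end{defn}

For $\lambda=\omega$, condition (i) makes the filtration of $H^*(I)$ Hausdorff
and complete, and (ii) identifies its quotients with $E_\infty$. So the
spectral sequence converges strongly. Conversely, strong convergence implies
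injectivity in (i). That is the only part of the definition used in our proofs
of necessity.

\begin{defn}
Let $\alpha\le\lambda$ be a limit ordinal. The \emph{center} of $\ZZ I_\alpha$
is the commutative ring of families $z=(z_c)_{c\in I_\alpha}$, with
$z_c\in\ZZ[\End(c)]$, such that $fz_c=z_{c'}f$ for all $f\colon c\to c'$. For
$\beta<\alpha$, let $\fa_\beta$ be the ideal of those $z$ for which each $z_c$
is a linear combination of maps factoring through $I_\beta$. A family of central
elements is \emph{locally finite} if only finitely many of them are non-zero at
any given object. We consider two conditions.
\begin{enumerate}
\item[$(R_\alpha)$] For each component $P$ of $I_\alpha$ there is a
$\beta<\alpha$ such that every object of $P$ is a retract of an object of
$I_\beta$.
\item[$(U_\alpha)$] There is a locally finite family $z^\beta\in\fa_\beta$
($\beta<\alpha$) with $\sum_\beta z^\beta=1$.
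\end{enumerate}
\end{defn}

The center acts on any bimodule through the second variable. So for untwisted
$T$ it acts on all the complexes $C(I_\gamma,I_\beta;T)$ with
$\beta\le\gamma\le\alpha$, by
$(z\varphi)(i_0\to\dots\to i_p)=z_{i_p}\varphi(i_0\to\dots\to i_p)$.

\begin{lemma}\label{lghost}
Let $T$ be untwisted and zero in degrees $<m$. Let $\beta<\alpha$ and
$\beta\le\gamma\le\alpha$. If $N\ge1$ and $N>k-m$, then $\fa_\beta^N$
annihilates $H^k(I_\gamma,I_\beta;T)$.
\end{lemma}

\begin{proof}
Let $P=W^\flat_{I_\gamma}/W^\flat_{I_\beta}$, a non-negative chain complex of
free bimodules over $I_\gamma$. By Lemma \ref{lretract}, $H_tP(a,j)=0$ for
$j\in I_\beta$. Hence $\fa_\beta$ acts as zero on $H_tP$. Central elements are
endomorphisms of the identity functor of the category of bimodules, so
$\fa_\beta$ also acts as zero on $\Ext^s(H_tP,T)$. These groups vanish unless
$t\ge0$ and $s\ge m$. The spectral sequence
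\[
\Ext^s(H_tP,T)\Longrightarrow H^{s+t}(I_\gamma,I_\beta;T)
\]
therefore filters $H^k$ with at most $N$ non-zero quotients, each annihilated
by $\fa_\beta$.
\end{proof}

\begin{thm}\label{tconv}
Let $\alpha\le\lambda$ be a limit ordinal.
\begin{enumerate}
\item[(a)] The restriction tower converges at $\alpha$ for every natural system
if and only if $(R_\alpha)$ holds.
\item[(b)] It converges at $\alpha$ for every bounded untwisted natural system
if and only if $(U_\alpha)$ holds.
\end{enumerate}
If either condition fails, then injectivity in Definition {\rm\ref{dconv}(i)}
fails for some bounded coefficient data, which are untwisted in case {\rm(b)}.
\end{thm}

\begin{proof}
\emph{Necessity.} In case (a), let $A$ be the constant natural system $\ZZ$. In
case (b), let $A$ be the bimodule $\ZZ I(-,-)$. Let $A_\beta\subseteq A$ be the
part supported on, respectively spanned by, the maps which factor through
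$I_\beta$. Let $T$ be the kernel of the sum map
$\bigoplus_{\beta<\alpha}A_\beta\to A$. On $I_\alpha$ this map is onto, so the
class $1\in H^0(I_\alpha;A)$ has a coboundary $x\in H^1(I_\alpha;T)$. On
$I_\beta$ we have $A_\beta=A$, so $x$ restricts to zero there.

If injectivity holds, then $x=0$. So $1$ lifts to an element $(z^\beta)$ of
$H^0(I_\alpha;\bigoplus_\beta A_\beta)$. In case (b), such a lift is exactly a
family as in $(U_\alpha)$. In case (a), each $z^\beta$ is an integer-valued
function on objects which is constant on components. It vanishes at $c$ unless
$\id_c$ factors through $I_\beta$. Since $\sum z^\beta=1$, on each component
some $z^\beta$ is non-zero, and this gives $(R_\alpha)$. The last statement of
the theorem follows by applying Lemma \ref{lrealize} to $T$, placed in degree
$-1$.

\smallskip
\emph{Sufficiency in} (a). For $\beta\le\alpha$, the group $H^*(I_\beta)$ is
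the product of the groups $H^*(P\cap I_\beta)$ over the components $P$ of
$I_\alpha$. By $(R_\alpha)$ and Lemma \ref{lretract}, the restriction
$H^*(P)\to H^*(P\cap I_\beta)$ is an isomorphism for all large
$\beta<\alpha$. So (i) and (ii) hold for each $P$, and both conditions pass to
products.

\smallskip
\emph{Sufficiency in} (b). Let $(z^\beta)$ be as in $(U_\alpha)$, and fix a
degree $n$. By Lemma \ref{lghost} there is an $N$, independent of $\beta$ and
$\gamma$, such that $\fa_\beta^N$ annihilates $H^k(I_\gamma,I_\beta)$ for
$k=n,n+1$. The long exact sequences then show that each $q\in\fa_\beta^N$ has
two properties:
\begin{enumerate}
\item if $\beta\le\gamma\le\alpha$ and $x\in H^n(I_\gamma)$ vanishes on
$I_\beta$, then $qx=0$;
\item if $x\in H^n(I_\beta)$, then $qx$ extends to $I_\alpha$.
\end{enumerate}
Put $u'_\beta=\sum_{\delta<\beta}z^\delta$ and $u_\beta=u'_\beta+z^\beta$. Both
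lie in $\fa_\beta$. Put
\[
w_\beta=\sum_{k=0}^{2N}u_\beta^k\,(u'_\beta)^{2N-k}\ \in\ \fa_\beta^{2N}.
\]
Then $z^\beta w_\beta=u_\beta^{2N+1}-(u'_\beta)^{2N+1}$. At each object the sum
over $\beta$ is finite and telescopes, so $\sum_\beta z^\beta w_\beta=1$.

Given any classes $y_\beta\in H^n(I_\gamma)$ ($\beta<\alpha$), with
$\gamma\le\alpha$ fixed, there is a well-defined class
$\sum_\beta z^\beta y_\beta$. Indeed, for any cochains $\varphi_\beta$ the sum
$\sum z^\beta\varphi_\beta$ is finite on each string, and its formation commutes
with $d$ and with restriction. In particular $y=\sum z^\beta(w_\beta y)$ for
every $y\in H^n(I_\gamma)$.

If $x\in H^n(I_\alpha)$ vanishes on every $I_\beta$, then $w_\beta x=0$ by (1).
Hence $x=0$, which is injectivity in (i).

Now let $x_\beta\in H^n(I_\beta)$ ($\beta<\alpha$) be any family of classes.
For each $\beta$, write $w_\beta$ as a finite sum $\sum_kq'_kq_k$ with
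$q_k,q'_k\in\fa_\beta^N$. By (2), $q_kx_\beta$ extends to a class $e_k$ on
$I_\alpha$. Put
\[
y_\beta=\sum_kq'_ke_k,\qquad x=\sum_\beta z^\beta y_\beta\in H^n(I_\alpha).
\]
Suppose that $\gamma<\alpha$ is such that $x_\gamma$ and $x_\beta$ agree on
$I_{\min(\beta,\gamma)}$ for all $\beta$. We claim that
$y_\beta|_{I_\gamma}=w_\beta x_\gamma$. For $\beta\ge\gamma$ this is clear. For
$\beta<\gamma$, the class $e_k|_{I_\gamma}-q_kx_\gamma$ vanishes on $I_\beta$,
so $q'_k$ annihilates it by (1), and the claim follows. Consequently
\[
x|_{I_\gamma}=\sum_\beta z^\beta(w_\beta x_\gamma)=x_\gamma .
\]
Applied to a compatible family, this gives surjectivity in (i). Applied to the
restrictions of a class on $I_\gamma$, together with arbitrary extensions of it
to the later stages, it gives (ii).
\end{proof}

This proves parts (a) and (b) of Theorem C.

\begin{remark}\label{rfinite}
If $\alpha=\omega$ and each $I_s$ has finitely many objects, boundedness is not
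needed in (b). Choose a strictly increasing function $t$ such that $u_{t(s)}$
is the identity at every object of $I_s$. Then $\fa_s(1-u_{t(s)})=0$. On the
other hand, $1-u_{t(s)}$ induces the identity on the homology of
$W^\flat_{I_\gamma}/W^\flat_{I_{t(s)}}$, so it is a homotopy equivalence of
this complex. Hence $\fa_s$ annihilates $H^*(I_\gamma,I_{t(s)};T)$ for every
untwisted $T$. It follows that $u_{t(s)}$ has properties (1) and (2) for
$\beta=t(t(s))$. Since $z^s=z^su_{t(s)}^2$, the proof goes through with $z^s$
assigned to this index $\beta$, and with $w_\beta=u_{t(s)}^2$.
\end{remark}

\begin{remark}
A failure at some $\alpha<\lambda$ can also be seen in the cohomology of $I$
itself. Take $T$ from the proof of necessity, and choose an injective
resolution $E$ of its restriction to $I_\alpha$, by natural systems or by
bimodules. Let $T'$ be the degreewise right Kan extension of $E$ to $I$. By
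Lemma \ref{lretract}, $W_{I_\alpha}\to W_I$ is a quasi-isomorphism on
$\Tw(I_\alpha)$, so adjunction gives $H^*(I;T')\cong H^*(I_\alpha;T)$. Thus
$H^1(I;T')$ contains a class which first becomes non-zero at the limit stage
$\alpha$, and so is detected by no layer. Truncating $T'$ above degree $1$ does
not affect $H^1$, so Lemma \ref{lrealize} again applies after a shift.
\end{remark}

\begin{cor}\label{cei}
For an EI-category, $(R_\alpha)$ and $(U_\alpha)$ are equivalent. If $I$ is a
connected EI-category whose objects are enumerated by $\omega$, then the
spectral sequence converges strongly for all coefficient data, or for all
bounded untwisted data, if and only if $I$ has finitely many isomorphism
classes of objects.
\end{cor}

\begin{proof}
In any category $(R_\alpha)$ implies $(U_\alpha)$, using the characteristic
functions of components. Conversely, given $(z^\beta)$, the sum of the
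coefficients of $z^\beta_c$ depends only on the component of $c$. These sums
add up to $1$ as $\beta$ varies. So for each component there is a $\beta$ such
that every object $c$ in it has an endomorphism factoring through $I_\beta$.
This endomorphism is invertible, so $c$ is a retract of an object of $I_\beta$.
Finally, in an EI-category every retraction is an isomorphism.
\end{proof}

\begin{example}
The two conditions differ in general. Let $I$ have a zero object, of degree
$0$, and objects $c_s$ of degree $s\ge1$. Its non-zero maps are the powers
$t_s^k\colon c_s\to c_s$ ($k\ge0$) and maps $a_s\colon c_s\to c_{s+1}$, with
\[
t_{s+1}a_s=a_s,\qquad a_st_s=0,\qquad a_{s+1}a_s=0.
\]
This category is connected, and no $c_s$ is a retract of another object, so
$(R_\omega)$ fails. Let $v^s$ be the identity on objects of degree $<s$, the
map $t_s$ on $c_s$, and the zero map on objects of degree $>s$. This is a
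natural endomorphism of the identity functor, and it lies in $\fa_{s+1}$. The
sum $v^1+\sum_{s\ge2}(v^s-v^{s-1})$ shows that $(U_\omega)$ holds. So the
spectral sequence converges for all untwisted data, but not for all twisted
data.
\end{example}

Finally we ask whether convergence can be achieved by a good choice of
ordering. Call a well-ordering of the vertices of a graph \emph{good} if the
following holds for each limit ordinal $\alpha$, up to and including the order
type: every component of the subgraph on the first $\alpha$ vertices is
contained in the first $\beta$ vertices, for some $\beta<\alpha$.

\begin{lemma}\label{lgraph}
A graph without rays has a good ordering.
\end{lemma}

\begin{proof}
A good ordering of a non-empty connected graph has a last vertex. It follows
that concatenating good orderings of the components of a graph gives a good
ordering. Moreover, if $\Gamma-v$ has a good ordering, so does $\Gamma$: put
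$v$ last.

Suppose a graph has no good ordering. Then some component $\Gamma_0$ has none;
choose $v_0\in\Gamma_0$. Some component $\Gamma_1$ of $\Gamma_0-v_0$ has none,
and since $\Gamma_0$ is connected we may choose $v_1\in\Gamma_1$ adjacent to
$v_0$. Continuing in this way produces a ray.
\end{proof}

\begin{thm}\label{tray}
The objects of $I$ can be ordered so that the restriction tower converges for
all coefficient data if and only if there is a full subcategory
$I'\subseteq I$ without rays such that every object of $I$ is a retract of an
object of $I'$.
\end{thm}

\begin{proof}
By Theorem \ref{tconv}, we need an ordering for which $(R_\alpha)$ holds at all
limit ordinals.

Given $I'$, choose a good ordering of its underlying graph, of order type
$\lambda'$, and put the other objects of $I$ after it. For
$\alpha\le\lambda'$, condition $(R_\alpha)$ holds by goodness. For
$\alpha>\lambda'$ it holds with $\beta=\lambda'$.

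Conversely, given such an ordering, let $I'$ consist of the objects which are
not retracts of objects of lower degree. By induction on the degree, every
object is a retract of an object of $I'$. Suppose that $I'$ has a ray
$(c_k)_{k\ge0}$, and choose one for which $\alpha=\sup_k(\deg c_k+1)$ is least.
If $\alpha$ were a successor, exactly one $c_k$ would have degree $\alpha-1$,
and a tail of the ray would have a smaller supremum. So $\alpha$ is a limit
ordinal. The ray lies in one component of $I_\alpha$, so by $(R_\alpha)$ all
the $c_k$ are retracts of objects of a single $I_\beta$ with $\beta<\alpha$.
But some $c_k$ has degree $\ge\beta$, contrary to the definition of $I'$.
\end{proof}

This completes the proof of Theorem C. For example, take the poset with one
element $c$ lying below countably many pairwise incomparable elements. No
enumeration of type $\omega$ gives convergence for all coefficients, but the
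ordering of type $\omega+1$ with $c$ last does. For the poset
$\cdots\to2\to1\to0$, no ordering does.

\topic{A comparison}\label{scompar}
Let $I$ be directed. If every non-identity map lowers the degree, the strata
are discrete and the objects $L_cX$ are initial. By Theorem B, $\cH^*_s$ is
then the product, over the objects $c$ of degree $s$, of the cohomology of
$X_c$ with coefficients in the fiber of $Y_c\to M_cY$. These are the terms of
\cite[Theorem A]{BJT}. If every non-identity map raises the degree, the objects
$M_cY$ are terminal. We then obtain the cohomology of the maps $L_cX\to X_c$,
as in \cite[Theorem B]{BJT}.

The local term of \cite[Theorem C]{BJT} is the space of commutative squares
from $L_cX\to X_c$ to $Y_c\to M_cY$, with $L_c$ and $M_c$ formed over the
objects preceding $c$. By Remark \ref{rlambda}, it corresponds to the cone of
$\Lambda(\id_c)\to T(\id_c)$. Up to a shift, this is the layer of the tower
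obtained from ours by adjoining all the vertices of $NI$ to each stage. A
global class vanishes on all finite stages of one tower if and only if it does
so for the other. Hence the failure of convergence in Corollary \ref{cei}
applies to that form of the spectral sequence as well.

\end{document}
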